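\documentclass[reprint,prd,aps]{revtex4-1}

\usepackage{amsmath,amssymb}

\begin{document}

\title{The additivity of the maximal entropy of mesoscopic systems and the energy spectra of systems in contact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anghel and Parvan proposed to define the entropy of two mesoscopic systems in contact as the maximum of the sum of their entropies, the contact being allowed to change the microstates.
We determine when a set of microstates with this property exists.
No restriction is placed on the number or on the energies of the states of the compound system.
Among the entropies $h[\sum_i g(p_i)]$, with analytic $h$ and analytic, strictly concave $g$, only the Boltzmann-Gibbs entropy passes this test, and only without interaction.
This excludes the R\'enyi, Tsallis, and Landsberg-Vedral entropies for all $q>0$, $q\ne1$.
The proposal can nevertheless be realized outside this class.
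If the entropy $s(W)$ of $W$ equiprobable states is such that $Ws(W)$ is convex, an exact realization exists if and only if the values of $s$ are closed under addition.
We give a concave entropy and a compound spectrum which achieve it.
For any unbounded law of this kind, the same construction is accurate to the entropy of one additional state.
Finally, we show that the smallest possible violation of additivity by the R\'enyi free energy is bounded independently of the number of subsystems if $q>1$, but is extensive if $q<1$.
\end{abstract}

\maketitle

\section{Introduction} \label{sec_intro}

Thermodynamics finds the equilibrium of two bodies by a simple rule: they share the energy so that the sum of their entropies is maximal, and this maximum is the entropy of the pair.
For \textit{macroscopic systems} the rule is explained by counting states, since the interface has a negligible effect on the count.
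For \textit{mesoscopic systems} the interface matters.
Such systems are often described by generalizations of the Boltzmann-Gibbs (BG) entropy, like the R\'enyi (R)~\cite{Renyi}, Havrda-Charv\'at-Daroczy-Tsallis (HCDT)~\cite{Tsallis}, and Landsberg-Vedral (LV)~\cite{LV} entropies.

Anghel and Parvan~\cite{AP} compared three methods of finding the equilibrium with these entropies.
The \textit{first method} (M1) counts the pairs of microstates of the two systems.
The \textit{second method} (M2) maximizes the entropy at given mean energy~\cite{Jaynes}.
The \textit{third method} (M3) takes the thermodynamic rule above as the definition of the entropy of the pair.
They found that M1 and M2 disagree for the R, HCDT, and LV entropies, and that M2 follows from M3.
The pair is itself a system, so its entropy should also be computable from its own microstates.
They answered this objection by noting that the contact changes the microstates in an unknown way.
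Whether any change of the microstates can produce the entropy required by M3 was left open.

The known characterizations of entropies do not decide this question.
The consistency theorems~\cite{SJ,Uffink,JK19} and the composability theorems~\cite{ET} are formulated on the product of the two sets of states.
The analysis of the zeroth law in Ref.~\cite{BV} concerns macroscopic composition rules, and the rule for energy levels in Ref.~\cite{Wang} depends on the temperature.
Recently, Jizba and Korbel~\cite{JK26} argued that R\'enyi-type entropies are appropriate precisely when the states do not form a product, and solved two such models.
Lima and Benetti~\cite{LB} made the HCDT entropy of equiprobable states additive by deforming the product of the numbers of states.

Here we allow every finite spectrum for the compound system.
We show that this freedom does not help any of the usual generalized entropies.
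We then construct concave entropies, with the same values on equiprobable states, for which a suitable contact does produce M3.

Section~\ref{sec_gen} fixes the notation and states three results.
They are derived in Section~\ref{sec_spec} and discussed in Section~\ref{sec_concl}.

\section{General methods} \label{sec_gen}

We set $k_B=1$.
A \textit{system} $H$ is a finite list of energies $E_1\le\dots\le E_W$, one for each eigenstate of its Hamiltonian.
An \textit{entropy} $S(p)$ is a continuous, symmetric function of the probabilities, which is not affected by states of probability zero.
On $W$ states it is maximal at the uniform distribution, where its value is $s(W)$.
We assume that $s(1)=0$ and that $s$ is strictly increasing, and we call $s$ the \textit{law} of the entropy.

The equilibrium entropy and the Massieu function of M2 are
\begin{subequations} \label{def}
\begin{eqnarray}
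 S_H(U) &\equiv& \max\{S(p):\ \langle E\rangle\le U\}, \label{def_S}\\
 \Psi_H(\beta) &\equiv& \max_p\,[S(p)-\beta\langle E\rangle], \qquad \beta>0, \label{def_Psi}
\end{eqnarray}
\end{subequations}
where $\langle E\rangle=\sum_i p_iE_i$, and $S_H=-\infty$ below the ground state.
The inequality in~(\ref{def_S}) restricts us to positive temperatures.
The function $\Psi_H$ is the Legendre transform of $S_H$, so $S_H$ is the function to which M3 must refer if M2 is to follow from it.

We say that the system $C$ is a \textit{contact} of the systems $A$ and $B$ if, for all $U$,
\begin{equation}
 S_C(U)=\max_V\,[S_A(V)+S_B(U-V)] . \label{M3}
\end{equation}
This is M3, with the left side computed from the microstates of $C$.
Nothing else is required of $C$: the interaction may be of any strength and may create or remove states.
An entropy is \textit{realizable} if every pair of systems has a contact.
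For $N$ systems, we denote by $S_*(U)$ the maximum of $\sum_i S_{A_i}(U_i)$ at $\sum_iU_i=U$.

We first consider the entropies
\begin{equation}
 S=h(\sigma),\qquad \sigma\equiv\sum_i g(p_i). \label{class}
\end{equation}
The function $g$ is continuous on $[0,1]$ and analytic on $(0,1)$, with $g''<0$, $g(0)=g(1)=0$, and finite $g'(1)$.
The values $v_W\equiv Wg(1/W)$ of $\sigma$ on uniform distributions increase strictly to $g'(0)\le\infty$.
The function $h$ is continuously differentiable on $[0,g'(0))$ and analytic in the interior, with $h(0)=0$ and $h'>0$.

The BG entropy has $g=-x\ln x$ and $h=\sigma$.
For $q>0$ and $g=(x^q-x)/(1-q)$, the choices
\begin{equation}
 h=\sigma,\qquad \frac{\ln[1+(1-q)\sigma]}{1-q},\qquad \frac{\sigma}{1+(1-q)\sigma}
\end{equation}
give the HCDT, R, and LV entropies, respectively.
The Sharma-Mittal and Kaniadakis entropies are also of the form~(\ref{class}).

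The \textit{first result} (R1) is the following.
\textit{An entropy of the form~(\ref{class}) is realizable if and only if it is a positive multiple of the BG entropy.
In that case, the only contact of $A$ and $B$ is the non-interacting spectrum $\{E^A_i+E^B_j\}$.}

To go beyond the class~(\ref{class}), we call a law \textit{convex} if the numbers $w_1\equiv0$ and $w_k\equiv ks(k)-(k-1)s(k-1)$ are nondecreasing.
With the probabilities arranged in decreasing order, $p^\downarrow_1\ge p^\downarrow_2\ge\dots$, we define the \textit{layered entropy}
\begin{equation}
 \Lambda_s(p)\equiv\sum_k w_k\,p^\downarrow_k . \label{Lambda}
\end{equation}
It is the minimum of $\sum_kw_kp_k$ over all orderings of the states, so it is concave.
Its law is $s$.
For $s=\ln W$, this functional goes back to Shannon~\cite{Shannon}.
It was named and studied in coding theory by Li~\cite{Li}, who also considered a R\'enyi-type version.
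For $s=W-1$ it is, up to normalization, Massey's mean number of guesses~\cite{Massey}.
What is new here is the behavior of these functionals under thermal contact.

The \textit{second result} (R2) has two parts.
\textit{(i) A convex law is the law of a realizable entropy if and only if the set $\{s(1),s(2),\dots\}$ is closed under addition, and then $\Lambda_s$ is realizable.
(ii) Let $s$ be any unbounded convex law and use the entropy $\Lambda_s$.
For any $N$ systems there is a system $C$ with the same ground-state energy as their sum, such that}
\begin{equation}
 0\le S_*(U)-S_C(U)<s(k+1)-s(k), \label{gap}
\end{equation}
\textit{where $k$ is determined by $s(k)\le S_*(U)<s(k+1)$.}

When no contact exists, we measure the unavoidable error by the \textit{defect}
\begin{equation}
 d\equiv\inf_C\,\sup_{\beta>0}\Big|\Psi_C(\beta)-\sum_{i=1}^N\Psi_{A_i}(\beta)\Big| . \label{defect}
\end{equation}
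We denote by $[m,n]$ the system with $m$ states of energy 0 and $n$ states of energy 1, and by $D_k$ the system with $k$ states of energy 0.

The \textit{third result} (R3) has three parts.
\textit{(i) For the R\'enyi entropy with $q>1$, for any $N$ and any systems,}
\begin{equation}
 d\le\max(\ln2,\eta_q),\quad \eta_q\equiv\ln\frac{\Gamma(b+1)\,e^{b-1}}{b^{\,b}}, \label{R3a}
\end{equation}
\textit{where $b\equiv q/(q-1)$.
(ii) For the R\'enyi entropy with $0<q<1$ and $N$ copies of $[1,1]$,}
\begin{equation}
 d=\tfrac12N\ln2+O(N^{1-q}). \label{R3b}
\end{equation}
\textit{(iii) For the HCDT entropy with $0<q<1$, the defect of the pair $[1,1]$, $D_k$ stays above a positive constant as $k\to\infty$.
For the layered entropy with the same law, it is at most $k^{-q}$.}

\section{The spectrum of the compound system} \label{sec_spec}

\subsection{Application to the usual entropies} \label{subsec_R1}

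Let us assume that the entropy~(\ref{class}) is realizable.
Multiplying it by a constant, we may take $h'(0)=1$.
We define $\sigma_H(U)$ and $\psi_H(\beta)$ as in Eqs.~(\ref{def}), with $\sigma$ in place of $S$, so that $S_H=h(\sigma_H)$.

The function $\sigma_H$ is concave and continuous.
It starts from $v_m$, where $m$ is the degeneracy of the ground state.
It increases strictly up to the arithmetic mean $\bar E$ of the energies, and it equals $v_W$ from there on.
Equation~(\ref{M3}) therefore implies that, in a contact, the ground-state energies add and the means $\bar E$ add.
It also implies that the numbers of states, and likewise the ground-state degeneracies, combine by the operation $\circ$ defined by
\begin{equation}
 s(W\circ k)=s(W)+s(k). \label{circ}
\end{equation}
In particular, $1\circ k=k$.

For the system $[m,n]$ and $0\le U\le n/(m+n)$, the function $\sigma_H$ equals
\begin{equation}
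 \sigma_{mn}(U)\equiv m\,g\!\left(\frac{1-U}{m}\right)+n\,g\!\left(\frac Un\right).
\end{equation}
On this interval, any contact $C$ of $[m,n]$ and $D_k$ satisfies
\begin{equation}
 \sigma_C(U)=\Phi_k[\sigma_{mn}(U)], \label{ballast}
\end{equation}
where $\Phi_k(y)\equiv h^{-1}[h(y)+s(k)]$.
By Eq.~(\ref{circ}), $\Phi_k$ is defined on the whole range of $\sigma$.
It has a positive continuous derivative and is analytic for $y>0$.

The main step is to show that
\begin{equation}
 W\circ k=Wk \quad {\rm and}\quad C=[km,kn]. \label{main}
\end{equation}
We take $k\ge2$ and distinguish two cases.

\subsubsection{The case of finite $g'(0)$}

Let the two lowest levels of $C$ be $0$ and $\Delta$, with degeneracies $m'=m\circ k$ and $n'$.
A distribution maximizes $\sigma$ if $g'(p_i)=\lambda+\beta E_i$ on the occupied states and $g'(0)\le\lambda+\beta E_i$ on the empty ones.
If only the two lowest levels are occupied and $U\to0$, then $\lambda+\beta\Delta\to g'(0)$, while $\beta$ tends to a positive limit.
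The condition on the higher levels is therefore satisfied for small $U$, and
\begin{equation}
 \sigma_C(U)=\sigma_{m'n'}(U/\Delta). \label{twolevel}
\end{equation}
By~(\ref{ballast}), both sides are analytic, so Eq.~(\ref{twolevel}) holds for $0<U<\min(\Delta,\bar E)$.

The right side has its maximum at $U=\Delta n'/(m'+n')$.
If $C$ had a third level, this point would lie below $\bar E$, where $\sigma_C$ is strictly increasing.
So $C$ has exactly two levels.

Comparing the slopes of~(\ref{ballast}) and~(\ref{twolevel}) at $U=0$, and then the means, we obtain
\begin{subequations}
\begin{eqnarray}
 \frac{g'(0)-g'(1/m')}{\Delta} &=& \Phi_k'(v_m)\,[g'(0)-g'(1/m)], \label{slopes}\\
 \Delta\left(1-\frac{m'}{W\circ k}\right) &=& 1-\frac mW , \label{means}
\end{eqnarray}
\end{subequations}
where $W=m+n$.
Equation~(\ref{slopes}) shows that $\Delta$ does not depend on $n$.
Letting $n\to\infty$ in~(\ref{means}), with $W\circ k\ge W$, we find $\Delta=1$.
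Then $(W\circ k)/m'=W/m$, and the choice $m=1$ gives $W\circ k=Wk$.
This proves~(\ref{main}).

\subsubsection{The case of infinite $g'(0)$}

We first show that the contact cannot remove states.
Let $E_{\max}$ be the highest level of $C$, and let $\hat\sigma_C(U)$ be the maximum of $\sigma$ under the equality $\langle E\rangle=U$.
For $0<U<E_{\max}$, all the maximizing probabilities are positive.
Since $g''<0$, the implicit function theorem shows that $\hat\sigma_C$ is analytic there.

The function $\hat\sigma_C$ is concave and its slope tends to $-\infty$ at $E_{\max}$, because moving a small probability $x$ to a lower level gains $g(x)-O(x)$.
For the same reason, the slope of $\Phi_k[\sigma_{mn}(U)]$ tends to $-\infty$ at $U=1$.
The two functions agree below $\bar E$, and hence on $(0,\min(1,E_{\max}))$.
Their slopes must diverge at the same point, so $E_{\max}=1$.
Their values at $U=1$ show that this level has degeneracy $n\circ k$.
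Thus
\begin{equation}
 (m+n)\circ k\ \ge\ m\circ k+n\circ k , \label{super}
\end{equation}
with equality if and only if $C$ has no level strictly between 0 and 1.
By induction, $W\circ k\ge Wk$.

To exclude the intermediate levels, we study low temperatures.
The function
\begin{equation}
 \varphi(y)\equiv\max_{0\le x\le1}[g(x)-xy]
\end{equation}
is positive and decreasing.
It satisfies $y+\varphi(y)\ge0$, with equality at $y=\lambda_0\equiv g'(1)$.
For a system with a nondegenerate ground state at zero energy, Lagrange duality gives
\begin{subequations}
\begin{equation}
 \psi_H(\beta)=\min_\lambda\Big[\lambda+\varphi(\lambda)+\sum_{i\ge2}\varphi(\lambda+\beta E_i)\Big]. \label{dual}
\end{equation}
The minimum is attained at $\lambda_H=g'(p_1)$.
Since $p_1\ge1/W$, this is a bounded function of $\beta$.
From~(\ref{dual}),
\begin{equation}
 \sum_{i\ge2}\varphi(\lambda_H+\beta E_i)\le\psi_H(\beta)\le\sum_{i\ge2}\varphi(\lambda_0+\beta E_i). \label{sandwich}
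\end{equation}
\end{subequations}

Let $C$ now be a contact of two such systems, $A$ and $B$.
For any $0<\delta\le1$ and all large $\beta$,
\begin{equation}
 \psi_B(\beta)\le\psi_C(\beta)\le\psi_B(\beta)+(1+\delta)\,\psi_A\!\left(\frac{\beta}{1+\delta}\right). \label{key}
\end{equation}
The first inequality follows from $S_C\ge S_B$.
For the second, we note that the energy $U$ which attains $\psi_C(\beta)$ tends to zero as $\beta\to\infty$.
For some $V\in[0,U]$ we have $h[\sigma_C(U)]=h[\sigma_A(V)]+h[\sigma_B(U-V)]$.
All three arguments are small, so $h'$ is close to 1 and $\sigma_C(U)\le\sigma_B(U-V)+(1+\delta)\sigma_A(V)$.
Subtracting $\beta U$ gives~(\ref{key}).

We apply~(\ref{key}) first to $A=B=[1,n]$, with $\delta=1$.
The contact has at least $(n+1)^2$ states and mean energy below 2, so at least half of its states have energy at most 4.
Using~(\ref{sandwich}), we obtain
\begin{equation*}
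 \left[\tfrac12(n+1)^2-1\right]\varphi(\lambda_C+4\beta)\le3n\,\varphi(\lambda_0+\beta/2).
\end{equation*}
For large $\beta$ we have $\lambda_C+4\beta\le5\beta$ and $\lambda_0+\beta/2\ge\beta/3$.
Since $n$ is arbitrary,
\begin{equation}
 \lim_{y\to\infty}\varphi(15y)/\varphi(y)=0 . \label{rapid}
\end{equation}
This gives a comparison rule.
For positive constants $a$, $a'$, and $K$,
\begin{eqnarray}
 &&\varphi[a\beta+O(1)]\le K\varphi[a'\beta+O(1)]\ \ \text{for all large }\beta \nonumber\\
 &&\text{implies}\quad a\ge a' . \label{rule}
\end{eqnarray}
Indeed, $a<a'$ would give $\varphi(y)\le K\varphi(\rho y)$ for some $\rho>1$ and all large $y$.
A finite number of iterations would then contradict~(\ref{rapid}).

We apply~(\ref{key}) next to $A=[1,n]$ and to the system $B$ which has one state at 0 and $k-1$ states at $\epsilon$, where $0<\epsilon<1$.
We take $\delta$ so small that $1/(1+\delta)>\epsilon$.
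The contact has more than $k$ states, with energies $0=c_1<c_2\le c_3\le\dots$.
We bound $\psi_C$ from above by taking $\lambda=\lambda_B$ in~(\ref{dual}), and we bound $\psi_B$ from above by taking $\lambda=\lambda_C$.
The two inequalities in~(\ref{key}) then give
\begin{subequations}
\begin{eqnarray}
 \sum_{j\ge2}\varphi(\lambda_B+\beta c_j)&\ge&(k-1)\,\varphi(\lambda_B+\beta\epsilon), \label{low}\\
 \sum_{j\ge2}\varphi(\lambda_C+\beta c_j)&\le&(k-1)\,\varphi(\lambda_C+\beta\epsilon) \nonumber\\
 &&+\,2n\,\varphi\!\left(\lambda_0+\frac{\beta}{1+\delta}\right). \label{up}
\end{eqnarray}
\end{subequations}

From~(\ref{up}) and~(\ref{rule}), we have $c_2\ge\epsilon$.
If fewer than $k-1$ of the $c_j$ were equal to $\epsilon$, we could cancel them in~(\ref{low}), and the remaining inequality would violate~(\ref{rule}).
So $c_2=\dots=c_k=\epsilon$.
Cancelling these terms in~(\ref{up}) and using~(\ref{rule}) once more, we find $c_{k+1}\ge1/(1+\delta)$.
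Since $\delta$ is arbitrarily small, $c_{k+1}\ge1$.

Finally, we let $\epsilon\to0$.
The number of states of the contact is fixed and its mean energy is bounded, so the spectra converge along a subsequence.
If each level of a system moves by at most $\xi$, its new entropy lies between $S_H(U-\xi)$ and $S_H(U+\xi)$.
The limiting spectrum is therefore a contact of $[1,n]$ and $D_k$, and it has no level strictly between 0 and 1.
Thus~(\ref{super}) is an equality for $m=1$, and induction gives $W\circ k=Wk$.
Then~(\ref{super}) is an equality for all $m$ and $n$, which proves~(\ref{main}).

\subsubsection{Reduction to the R\'enyi entropy}

Put $g_k(x)\equiv k\,g(x/k)$.
Equations~(\ref{ballast}) and~(\ref{main}) say that
\begin{equation}
 \sum_i g_k(p_i)=\Phi_k\Big[\sum_i g(p_i)\Big] \label{split}
\end{equation}
for the equilibrium distributions of two-level systems.
Invariance under the splitting of states is the classical route to the R\'enyi family~\cite{Uffink,JK26}.
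Here only two-valued distributions are available, so we give a separate argument.

We take $p_i=1/4+tx_i$, with small $t>0$ and with $x=(1,1,-1,-1)$ or $x=(3,-1,-1,-1)$.
Let $\alpha_k\equiv\Phi_k'(v_4)$.
Let $e$ be what remains of the Taylor series of $g_k-\alpha_kg$ at $1/4$ after removing the constant and linear terms.
Let $\tau$ be the corresponding remainder of $\Phi_k$ at $v_4$.
Equation~(\ref{split}) becomes
\begin{equation}
 \sum_ie(tx_i)=\tau\Big[\tfrac12g''(1/4)\,t^2\sum_ix_i^2+O(t^3)\Big].
\end{equation}

Suppose that $e$ is not zero and has a leading term of order $j\ge2$.
For the second vector, $\sum_ix_i^j\ne0$.
So $\tau$ is not zero either, and it has a leading term of order $l\ge2$ with $j=2l$.
The leading coefficients then force $\sum_ix_i^{2l}/(\sum_ix_i^2)^l$ to be the same for both vectors.
This means $9^l+3=4\cdot3^l$, which is false for $l\ge2$.

Therefore $e=0$ and, by analyticity, $g''(x/k)=k\alpha_k\,g''(x)$ on $(0,1)$.
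As a function of $\ln x$, the derivative of $\ln(-g'')$ then has the incommensurate periods $\ln2$ and $\ln3$, so it is constant.
Thus $g''$ is proportional to $-x^{q-2}$, and the continuity of $g$ at zero requires $q>0$.

It follows that $S=f(y)$, where $f$ is increasing and $y$ is the exponential of the R\'enyi entropy $S^{\rm R}_q$ (the BG entropy if $q=1$).
Splitting each state into $k$ states multiplies $y$ by $k$, and two-level systems produce all values $y\ge1$.
By~(\ref{main}), $f(ky)=f(y)+f(k)$.
On the integers, monotonicity gives $f(k)=\kappa\ln k$ with $\kappa>0$.
Letting $k\to\infty$ in $f(y)=f(ky)-\kappa\ln k$ and using monotonicity again, we obtain $f(y)=\kappa\ln y$.
So $S=\kappa S^{\rm R}_q$.

\subsubsection{Exclusion of $q\ne1$}

If $q<1$, then $g'(0)=\infty$ and $\varphi(y)$ decays like $y^{-q/(1-q)}$.
This contradicts~(\ref{rapid}).

Let $q>1$ and $b=q/(q-1)$.
For $z$ above all the levels of a system, the distribution $p_i\propto(z-E_i)^{b-1}$ maximizes $S^{\rm R}_q$ at its own mean energy.
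In terms of
\begin{subequations}
\begin{equation}
 Q_H(z)\equiv\frac{\sum_i(z-E_i)^b}{\sum_i(z-E_i)^{b-1}},
\end{equation}
its energy and inverse temperature are
\begin{equation}
 U=z-Q_H(z),\qquad \frac{dS_H}{dU}=\frac{b}{Q_H(z)} . \label{param}
\end{equation}
\end{subequations}
The function $Q_H$ is meromorphic in the upper half-plane, and $Q_H(z)/z$ is analytic at infinity, where it equals 1.

We take $N$ copies of the system $A=(-1,1)$ and join them one by one into a contact $C$.
The function $S_A$ is concave near $U=0$, where it reaches its maximum.
When the total energy is close to zero, every copy must be close to this maximum, so $S_C(U)=NS_A(U/N)$.
At equal and high temperatures, $C$ therefore has $N$ times the energy of $A$.
By~(\ref{param}), for large $z$,
\begin{equation}
 Q_C(z_N)=Q_A(z),\quad z_N\equiv Nz-(N-1)Q_A(z). \label{cont}
\end{equation}

On the imaginary axis, we put $z=i\cot\theta$.
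Then $z\pm1=ie^{\mp i\theta}/\sin\theta$, and
\begin{subequations}
\begin{eqnarray}
 Q_A&=&i\{\cot\theta-\tan[(b-1)\theta]\},\\
 z_N&=&i\{\cot\theta+(N-1)\tan[(b-1)\theta]\}.
\end{eqnarray}
\end{subequations}
For $0<\theta<\theta_0\equiv(\pi/2)\min[1,1/(b-1)]$, both $z$ and $z_N$ lie in the upper half-plane.
So Eq.~(\ref{cont}) extends from small $\theta$ to the whole interval.

On this interval, $Q_A$ is finite and $dQ_A/d\theta\ne0$.
Hence $Q_C$ is regular at $z_N$, and the chain rule implies $dz_N/d\theta\ne0$.
But
\begin{equation*}
 -i\frac{dz_N}{d\theta}=-\frac1{\sin^2\theta}+\frac{(N-1)(b-1)}{\cos^2[(b-1)\theta]}
\end{equation*}
is negative near $\theta=0$ and, for large $N$, positive at $\theta_0/2$.
It must vanish in between, which is a contradiction.

Only $q=1$ remains.
In this case $S_H$ is concave and $\Psi_H=\ln Z_H$, with $Z_H=\sum_ie^{-\beta E_i}$.
Equation~(\ref{M3}) is then equivalent to $Z_C=Z_AZ_B$ for all $\beta>0$, that is, to $C=\{E_i^A+E_j^B\}$.
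This completes the proof of R1.

\subsection{Application to the layered entropies} \label{subsec_R2}

Any distribution is a mixture of the uniform distributions on its $k$ most probable states, with the weights $a_k=k(p_k^\downarrow-p_{k+1}^\downarrow)$.
Summation by parts gives $\Lambda_s=\sum_ka_ks(k)$.
Let $\bar E_k$ be the mean of the $k$ lowest energies.
Then $\langle E\rangle\ge\sum_ka_k\bar E_k$, with equality when lower states have larger probabilities.
Therefore
\begin{subequations} \label{layer}
\begin{eqnarray}
 S_H(U)&=&\max\Big\{\sum_ka_ks(k):\ \sum_ka_k\bar E_k\le U\Big\}, \label{layer_S}\\
 \Psi_H(\beta)&=&\max_k\,[s(k)-\beta\bar E_k], \label{layer_Psi}
\end{eqnarray}
\end{subequations}
where $a$ runs over all probability vectors.
The function $S_H$ is concave and piecewise linear, and its corners are among the points $(\bar E_k,s(k))$.

Equation~(\ref{layer_Psi}) shows that M2 always admits an equiprobable solution, concentrated on the $k$ lowest states.
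Its entropy is the microcanonical value $s(k)$.
No other concave entropy of law $s$ has this property for all spectra.
Such an entropy would also obey~(\ref{layer_Psi}), and a concave function is determined by its Legendre transform.

We now construct the contact.
Let $s$ be unbounded.
Let $S_*$ be any continuous, concave, nondecreasing, and nonnegative function on $[U_0,\infty)$ which attains its maximum $S_{\max}$.
For $0\le x\le S_{\max}$, the least energy at which $S_*\ge x$ is a convex, nondecreasing function of $x$.
It is given by
\begin{subequations} \label{constr}
\begin{equation}
 U_*(x)=\sup_{T\ge0}\,[Tx+F(T)], \label{constr_U}
\end{equation}
where $F(T)\equiv\min_U[U-TS_*(U)]$ is the free energy.
Let $W$ be the largest integer with $s(W)\le S_{\max}$.
We define $C$ by
\begin{equation}
 E_1+\dots+E_k=k\,U_*[s(k)],\qquad k=1,\dots,W. \label{constr_E}
\end{equation}
\end{subequations}

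We must check that the energies so defined are in increasing order.
By~(\ref{constr_U}), the right side of~(\ref{constr_E}) is the supremum of the sequences $Tks(k)+F(T)k$.
Each of these is convex on $k=0,\dots,W$ and vanishes at $k=0$.
The supremum is therefore convex, so $E_1\le\dots\le E_W$ and $\bar E_k=U_*[s(k)]$.
In particular, $E_1=U_0$.

For any weights admissible in~(\ref{layer_S}), the concavity and monotonicity of $S_*$ give
\begin{equation*}
 \sum_ka_ks(k)\le\sum_ka_kS_*(\bar E_k)\le S_*(U).
\end{equation*}
So $S_C\le S_*$.
On the other hand, if $S_*(U)\ge s(k)$, then $\bar E_k\le U$ and hence $S_C(U)\ge s(k)$.
These two facts prove~(\ref{gap}).
The function $S_*$ of $N$ systems has the properties assumed above, so part (ii) of R2 follows.

For $N$ systems, $S_*$ is piecewise linear and each of its corners, including the initial point, is a sum of corners of the $S_{A_i}$.
The height of a corner is thus $s(k_1)+\dots+s(k_N)$.
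If the values of $s$ are closed under addition, this height equals some $s(k)$, so $S_C=S_*$ at every corner.
Since $S_C$ is concave and $S_C\le S_*$, the two functions coincide everywhere.

Conversely, for any realizable entropy, Eq.~(\ref{M3}) at large $U$ gives $s(W_C)=s(W_A)+s(W_B)$.
This proves part (i) of R2.

The entropies of Ref.~\cite{AP} have the laws
\begin{equation}
 s(W)=\frac{W^\gamma-1}{\gamma},
\end{equation}
with $\gamma=1-q$ for HCDT, $\gamma=q-1$ for LV, and $\gamma\to0$ for BG and R.
For $\gamma<0$ the law is bounded, so no entropy with this law is realizable.
For $\gamma\ge0$ the law is convex and unbounded.

Closure under addition holds for $\gamma=0$ and $\gamma=1$, and for no other $\gamma>0$.
Indeed, the function $(W^\gamma+2^\gamma-1)^{1/\gamma}$ would have to take integer values, whereas its second differences are nonzero and tend to zero.
For $0<\gamma<1$, the error in~(\ref{gap}) is below $k^{\gamma-1}$.
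The deformed count of states of Ref.~\cite{LB} is thus realized by $\Lambda_s$ at all energies, up to rounding to an integer.

As a first example, we take $s=\ln W$ and two copies of $[1,1]$.
Then $U_*(x)=x/(2\ln2)$, and Eq.~(\ref{constr_E}) gives the energies
\begin{equation}
 0,\quad 1,\quad \tfrac32\log_23-1,\quad 4-\tfrac32\log_23 .
\end{equation}
The non-interacting spectrum $(0,1,1,2)$ is not a contact, because at $U=2/3$ its entropy is at least $\ln3$, whereas $S_*=(4/3)\ln2$.

As a second example, we take $s=W-1$ and $N$ copies of $[1,1]$.
Then $U_*(x)=x/2$, and the contact is the nondegenerate ladder $0,1,\dots,N$.
This is the spectrum of $N$ spins restricted to their symmetric subspace.

For $s=\ln W$, the contact preserves the number of states and has little effect on large systems.
Jensen's inequality gives $Z_H\ge ke^{-\beta\bar E_k}$ for each $k$.
Also, $e^{-\beta E_k}\le e^{-\beta\bar E_k}\le e^{\Psi_H}/k$.
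Hence $e^{\Psi_H}\le Z_H\le(1+\ln W)e^{\Psi_H}$, and $\Psi_C=\Psi_A+\Psi_B$ implies
\begin{equation}
 \left|\ln\frac{Z_C}{Z_AZ_B}\right|\le\ln[(1+\ln W_A)(1+\ln W_B)] .
\end{equation}
For systems of $n$ spins, the contact changes the ordinary free energy by only $O(T\ln n)$.

\subsection{Application to approximate contacts} \label{subsec_R3}

We begin with the R\'enyi entropy for $q>1$ and compare it with $\Lambda\equiv\Lambda_{\ln}$.
Let $p(x)$ be the step function equal to $p_k^\downarrow$ on $(k-1,k]$.
Then $\Lambda=\int p(x)(1+\ln x)\,dx$~\cite{Li} and $(\int p^q\,dx)^{1/q}=e^{-S_q^{\rm R}/b}$.
For any $y>0$, H\"older's inequality gives
\begin{eqnarray*}
 \ln y+1-\Lambda&\le&\int_0^yp(x)\ln\frac yx\,dx\\
 &\le& e^{-S_q^{\rm R}/b}\,[y\,\Gamma(b+1)]^{1/b}.
\end{eqnarray*}
Choosing $y=b^be^{S_q^{\rm R}}/\Gamma(b+1)$, we obtain $S_q^{\rm R}\le\Lambda+\eta_q$.
Since $S^{\rm R}_q=\Lambda$ on uniform distributions, Eq.~(\ref{layer_Psi}) shows that every system satisfies
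\begin{equation}
 \Psi_H^\Lambda\le\Psi_H^{\rm R}\le\Psi_H^\Lambda+\eta_q . \label{compare}
\end{equation}

We apply the construction~(\ref{constr}), with $s=\ln W$, to the concave function whose Legendre transform is $\sum_i\Psi^{\rm R}_{A_i}$.
All the gaps of this law are at most $\ln2$.
So~(\ref{gap}) gives $-\ln2\le\Psi_C^\Lambda-\sum_i\Psi_{A_i}^{\rm R}\le0$.
Together with~(\ref{compare}), this proves~(\ref{R3a}).

For $0<q<1$, the R\'enyi entropy is concave.
The supremum in~(\ref{defect}) is then finite only if $C$ has ground-state energy zero, and it equals $\sup_{U\ge0}|S_C-S_*|$.
For $N\ge2$ copies of $[1,1]$, we have $S_*(U)=NS_{[1,1]}(U/N)$.
This gives $S_*(N/2)=N\ln2$ and $S_*(1)\le N^{1-q}/(1-q)$.

In any system $C$, let us mix the maximizer at $U=N/2$, taken with weight $2/N$, with the ground state.
The mixture has energy at most 1, and $\sum_ip_i^q$ is reduced at most by the factor $(2/N)^q$.
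So $S_C(1)\ge S_C(N/2)-r\ln(N/2)$, where $r\equiv q/(1-q)$.
Comparing with $S_*$ at these two energies, we find
\begin{equation}
 2d\ge N\ln2-\frac{N^{1-q}}{1-q}-r\ln\frac N2 .
\end{equation}
The system $D_W$ with $W=\lceil2^{N/2}\rceil$ gives $d\le(N/2+1)\ln2$.
This proves~(\ref{R3b}).

We end with the HCDT entropy for $0<q<1$.
Let $C$ have $W$ states, of which $m$ are ground states at zero energy.
Lagrange duality gives
\begin{equation}
 \Psi_C(\beta)=\min_{\lambda>0}\Big[\lambda+\sum_i\Big(\frac r{\lambda+\beta E_i}\Big)^r\Big]-\frac1{1-q}. \label{dualT}
\end{equation}
The minimum is attained at $\lambda=rp_1^{q-1}$, which lies between $\lambda_1\equiv rm^{1-q}$ and $rW^{1-q}$.
Without the excited states, the minimum would be attained at $\lambda_1$ and Eq.~(\ref{dualT}) would give $s(m)$.

We define $G(\beta)\equiv\sum_{E_i>0}[r/(\lambda_1+\beta E_i)]^r$.
Evaluating~(\ref{dualT}) at $\lambda_1$ gives an upper bound.
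The inequality $\lambda+\beta E_i\le(\lambda/\lambda_1)(\lambda_1+\beta E_i)$ gives a lower bound.
Together,
\begin{equation}
 (m/W)^q\,G(\beta)\le\Psi_C(\beta)-s(m)\le G(\beta). \label{cm}
\end{equation}

Suppose that, along a sequence $k\to\infty$, there are systems $C$ with $\Psi_C-s(k)\to\Psi_A$ uniformly, where $A=[1,1]$.
The limits $\beta\to\infty$ and $\beta\to0$ show that their ground-state energies are zero, that $s(m)-s(k)\to0$, and that $s(W)-s(k)\to s(2)$.
Hence $m/W\to1$.
By~(\ref{cm}), $\Psi_A$ is a pointwise limit of the functions $G$.

These functions are completely monotone, that is, $(-1)^jG^{(j)}\ge0$ for all $j$.
Finite pointwise limits preserve this property~\cite{SSV}.
So $-\Psi_A'''$ is nonnegative and nonincreasing for $\beta>0$.
But $\Psi_A(\beta)+\beta/2$ extends to an even function which is analytic at zero, so $\Psi_A'''(0)=0$.
Then $\Psi_A$ is a polynomial on $\beta>0$, which is impossible because it is bounded and not constant.

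For the layered entropy with the same law, we have $S_*\ge s(k)$, and all the gaps of the law from $s(k)$ on are at most $k^{-q}$.
Equation~(\ref{gap}) then gives $d\le k^{-q}$, which completes the proof of R3.

\section{Conclusions} \label{sec_concl}

We asked whether the additivity of the maximal entropy, proposed in Ref.~\cite{AP}, can result from a change of the microstates at contact.
Within the class $h[\sum_ig(p_i)]$, it can only for the Boltzmann-Gibbs entropy, and then the spectrum is not changed at all.
This replaces the comparison of four formulas on product states by a classification which holds for every interaction and every number of states.

The size of the failure depends on the entropy.
The R\'enyi free energy with $q>1$ can be made additive up to a bounded multiple of the temperature, for any number of subsystems.
For $q<1$ and many two-level systems, the best spectrum is, to leading order, no better than a single degenerate level.
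For the HCDT entropy with $q<1$, a finite error survives even when the rounding of the number of states is negligible.

The obstruction lies in the way these formulas are extended from uniform to general distributions.
If the extension is made by layers, the second method returns equiprobable states and the third method is produced by the spectrum~(\ref{constr}).
This holds exactly for convex laws closed under addition, and up to the entropy of one state for all other unbounded convex laws.

The classification assumes that $g$ and $h$ are analytic, and the construction concerns positive temperatures.
The construction also specifies the contact only through its spectrum.
We have not shown that this spectrum can be obtained from a local interaction.

\begin{thebibliography}{99}

\bibitem{Renyi} A.~R\'enyi, in \textit{Proceedings of the Fourth Berkeley Symposium on Mathematical Statistics and Probability}, Vol.~1 (University of California Press, 1961), p.~547.

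\bibitem{Tsallis} J.~Havrda and F.~Charv\'at, Kybernetika \textbf{3}, 30 (1967); Z.~Dar\'oczy, Inf. Control \textbf{16}, 36 (1970); C.~Tsallis, J. Stat. Phys. \textbf{52}, 479 (1988).

\bibitem{LV} P.~T.~Landsberg and V.~Vedral, Phys. Lett. A \textbf{247}, 211 (1998).

\bibitem{AP} D.~V.~Anghel and A.~S.~Parvan, \textit{The statistics of mesoscopic systems and the physical interpretation of extensive and non-extensive entropies}, arXiv:1803.05432.

\bibitem{Jaynes} E.~T.~Jaynes, Phys. Rev. \textbf{106}, 620 (1957).

\bibitem{SJ} J.~E.~Shore and R.~W.~Johnson, IEEE Trans. Inf. Theory \textbf{26}, 26 (1980).

\bibitem{Uffink} J.~Uffink, Stud. Hist. Philos. Mod. Phys. \textbf{26}, 223 (1995).

\bibitem{JK19} P.~Jizba and J.~Korbel, Phys. Rev. Lett. \textbf{122}, 120601 (2019).

\bibitem{ET} A.~Enciso and P.~Tempesta, \textit{Uniqueness and characterization theorems for generalized entropies}, arXiv:1702.01336.

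\bibitem{BV} T.~S.~Bir\'o and P.~V\'an, \textit{Zeroth law compatibility of non-additive thermodynamics}, arXiv:1102.0536.

\bibitem{Wang} \textit{Power law distribution of R\'enyi entropy for equilibrium systems having nonadditive energy}, arXiv:cond-mat/0304146.

\bibitem{JK26} P.~Jizba and J.~Korbel, \textit{System independence and non-product models in maximum-entropy inference}, arXiv:2612.12117.

\bibitem{LB} J.~A.~S.~Lima and M.~H.~Benetti, \textit{Deriving Tsallis entropy from first principles}, arXiv:2611.12441.

\bibitem{Shannon} C.~E.~Shannon, Bell Syst. Tech. J. \textbf{30}, 50 (1951).

\bibitem{Li} C.~T.~Li, \textit{Discrete layered entropy, conditional compression and a tighter strong functional representation lemma}, arXiv:2501.13736.

\bibitem{Massey} J.~L.~Massey, in \textit{Proceedings of the 1994 IEEE International Symposium on Information Theory}, p.~204.

\bibitem{SSV} R.~L.~Schilling, R.~Song, and Z.~Vondra\v{c}ek, \textit{Bernstein Functions: Theory and Applications}, 2nd ed. (De Gruyter, Berlin, 2012), Chap.~1.

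\end{thebibliography}

\end{document}
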